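\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\MT}{\mathcal M^{\mathcal T}}
\newcommand{\Kb}{\overline K}
\newcommand{\Cb}{\overline C}

\title{Maximal Prikry sequences from a single substructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Schimmerling and Zhang on the core model $K$: if no inner model has a Woodin cardinal, $\nu>\omega_2$, $\cf(\nu)<|\nu|$, and $K$ has exactly one normal measure on $\nu$, then that measure has a maximal Prikry sequence. We also reprove their local covering theorem. For measures of higher Mitchell order, the same argument replaces their closure and boundedness assumptions by $\cf(\nu)^+<|\nu|$. The main simplification is a counting argument that makes it unnecessary to compare the mice of different elementary substructures.
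\end{abstract}

\maketitle

\section{Introduction}

A regular cardinal of a core model can become singular in $V$ only in restricted ways, of which Prikry forcing is the basic example. When the core model has just one normal measure on the cardinal, one may hope that $V$ contains a largest Prikry sequence for it. Schimmerling and Zhang \cite{SZ} proved this for the Jensen--Steel core model $K$. Our purpose is to give a simpler proof.

Let $U$ be a normal measure on $\nu$ in $K$, and write $a\subseteq^*b$ when $a\setminus b$ is finite. A \emph{Prikry sequence for $U$} is a cofinal subset $C$ of $\nu$ of order type $\omega$ with $C\subseteq^*A$ for all $A\in U$. It is \emph{maximal} if $D\subseteq^*C$ whenever $D\in V$ is a Prikry sequence for $U$.

Maximal Prikry sequences first arose in the Dodd--Jensen covering lemma for $L[U]$ \cite{DJ}, where they account for any failure of covering below $0^\dagger$. Below a Woodin cardinal, the starting point is the following theorem of Mitchell and Schimmerling \cite{MS2}. All our results share its hypothesis:
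\begin{equation}\tag{H}
\begin{gathered}
\text{no inner model has a Woodin cardinal,}\\
\text{$\nu>\omega_2$ is regular in $K$, and $\cf(\nu)<|\nu|$ in $V$.}
\end{gathered}
\end{equation}

\begin{theorem}[Mitchell--Schimmerling]\label{T:MS}
Under \textup{(H)}, $o^K(\nu)\geq1$, and $o^K(\nu)\geq\cf(\nu)$ if $\cf(\nu)$ is uncountable.
\end{theorem}

The main theorem of \cite{SZ} and its companion on covering are as follows.

\begin{theorem}[Schimmerling--Zhang]\label{T:main}
Assume \textup{(H)} and $o^K(\nu)=1$. Then the normal measure on $\nu$ in $K$ has a maximal Prikry sequence.
\end{theorem}

\begin{theorem}[Schimmerling--Zhang]\label{T:cover}
Assume \textup{(H)} and $o^K(\nu)=1$, and let $C$ be a maximal Prikry sequence. If $\nu$ is not a limit of measurable cardinals of $K$, then each $A\subseteq\nu$ with $|A|<|\nu|$ has a superset $B\in K[C]$ with $|B|^{K[C]}<\nu$.
\end{theorem}

By a theorem of Steel and Schlutzenberg \cite{Schl}, all normal measures of $K$ lie on its extender sequence, where those on a given cardinal appear in their Mitchell order. Let $U(K,\gamma,r)$ be the one on $\gamma$ of order $r<o^K(\gamma)$. The next notion goes back to Mitchell \cite{M}.

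\begin{definition*}
A pair $(\gamma,r)$ with $r\leq o^K(\gamma)$ \emph{accepts} a set $A$ if $r=o^K(\gamma)$ and $\gamma\in A$, or if $r<o^K(\gamma)$ and $A\cap\gamma\in U(K,\gamma,r)$. A \emph{generating sequence} for a normal measure $U$ on $\kappa$ in $K$ is a cofinal $d\subseteq\kappa$ that admits a function $g$, with $g(\gamma)\leq o^K(\gamma)$, such that a set $A\in\Pow(\kappa)\cap K$ lies in $U$ exactly when $(\gamma,g(\gamma))$ accepts $A$ for all large $\gamma\in d$.
\end{definition*}

Let $\beta$ be the least order of a normal measure on $\nu$ in $K$ without a generating sequence, and let $\beta=o^K(\nu)$ if there is no such measure.

\begin{theorem}\label{T:higher}
Assume \textup{(H)}, $\cf(\nu)^+<|\nu|$ and $\beta=\lambda+1$. Then $\cf(\nu)=\omega$, and $U(K,\nu,\lambda)$ has a maximal Prikry sequence.
\end{theorem}

This contains Theorems~1.4 and~7.1 of \cite{SZ}. The first assumes that $\alpha^{\cf(\nu)}<|\nu|$ for all cardinals $\alpha<|\nu|$. The second assumes, besides our hypotheses, that $\beta<\nu^+$ and that the $\alpha<\nu$ with $K\models o(\alpha)=\alpha^{++}$ are bounded in $\nu$.

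As in \cite{SZ}, we collapse an elementary substructure and study the iteration that leads to the collapse $\Kb$ of $K$. Let $\mu$ be the collapse of $\nu$. The hardest step in \cite{SZ} is to show that the iterate reached at $\mu$ has no more subsets of $\mu$ than $\Kb$. There it requires a chain of substructures, a comparison of phalanxes for pairs of them, and separate arguments for mice, protomice and weasels. Here it is a short counting argument, Lemma~\ref{L:agree}. One separation lemma then shows that the critical sequence belongs to the substructure and that it is maximal. To place measures on the $K$-sequence we use a lemma of Schindler from \cite{GSS}.

No result of \cite{SZ} is assumed, but we borrow several of its ideas. The last step of Lemma~\ref{L:sep} comes from its Claim~5.9.1 and Lemma~7.8. Lemma~\ref{L:max} follows the plan of its Lemmas~6.7 and~6.8, and the first half of Lemma~\ref{L:hull} follows its Lemma~3.3 and Claim~3.6.1. The counting argument is in the spirit of the work of Gitik \cite{G} and of D\v zamonja and Shelah \cite{DS} on singularized cardinals.

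Section~\ref{S:mach} states the results that we quote and introduces the critical sequence. Section~\ref{S:small} contains the main argument. Theorems~\ref{T:main} and~\ref{T:cover} are deduced in Section~\ref{S:unique}, and Theorem~\ref{T:higher} in Section~\ref{S:higher}.

\section{The Covering Machinery}\label{S:mach}

From now on assume (H), put $\chi=\cf(\nu)$, and assume $\chi^+<|\nu|$. If $o^K(\nu)=1$ this inequality is automatic, because Theorem~\ref{T:MS} gives $\chi=\omega$.

\subsection{Preliminaries}
We use Mitchell--Steel premice \cite{MSt,SSZ}. As in \cite{MS2} and \cite{SZ}, we work in the framework of \cite{St}, with a normal measure $U_\Omega$ on some $\Omega>\nu$, and refer to \cite{JS} for the theory of $K$ without $\Omega$. The cardinal $\Omega$ enters only through the results quoted in this subsection. Fix a regular $\Omega_0$ with $|\nu|^{+++}<\Omega_0<\Omega$, and let $W$ be the canonical soundness witness for $K|\Omega_0$. It is an iterable weasel that agrees with $K$ below $\Omega_0$.

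We need three facts from \cite{MS2} about a single substructure.

\begin{theorem}[Mitchell--Schimmerling]\label{T:hull}
Let $\tau$ be a cardinal with $\chi^+\leq\tau<|\nu|$. Let $\langle Y_\iota\mid\iota<\tau^+\rangle$ be a continuous chain of elementary substructures of $(H_{\Omega^+},\in,U_\Omega)$ of size $\tau$, with $(\tau+1)\cup\{\nu,\Omega_0,W\}\subseteq Y_0$ and $\langle Y_\xi\mid\xi\leq\iota\rangle\in Y_{\iota+1}$ for all $\iota$. Then the following holds for every $\delta$ of uncountable cofinality in some club of $\tau^+$. Let $\pi\colon N\to X=Y_\delta$ invert the transitive collapse, and let $\pi(\mu)=\nu$, $\pi(\overline\Omega_0)=\Omega_0$ and $\pi(\Kb)=K|\Omega_0$.
\begin{enumerate}
\item[(a)] There is a normal iteration tree $\T$ on $W$, according to its strategy and with extenders of length below $\overline\Omega_0$, whose last model agrees with $\Kb$ below $\overline\Omega_0$.
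\item[(b)] The least $\theta$ such that $\MT_\theta$ agrees with $\Kb$ below $\mu$ is a limit ordinal. On a tail $[\zeta,\theta)_\T$ of the branch to $\theta$ there is no drop in model or degree, and
\[
I=\{\eta\in[\zeta,\theta)_\T\mid i^\T_{\eta,\theta}(\crit(i^\T_{\eta,\theta}))=\mu\}
\]
is closed and unbounded in $\theta$.
\item[(c)] If $A\in\Pow(\mu)\cap\MT_\theta$, then $\widetilde A=\bigcup_{\gamma<\mu}\pi(A\cap\gamma)$ belongs to $K$.
\end{enumerate}
\end{theorem}

The club is given by \cite[Theorems~2--4]{MS2}, which build on \cite{MSS,MS1} and provide substructures satisfying Requirements~1 and~2 of that paper. Clause (a) is part of Requirement~1, in the weaker, local form recommended in \cite[Appendix]{SZ}. Clause (b) is \cite[Lemmas~3.3--3.6]{MS2}. Clause (c) is read off from \cite[Lemmas~2.2--2.4]{MS2}. These concern the lift $\Pi\colon\mathcal Q\to\mathcal S$ along $\pi\upharpoonright(\Kb|\mu)$ of a mouse $\mathcal Q\supseteq\Pow(\mu)\cap\MT_\theta$. They say that $\mathcal S$ is an initial segment of $W$ or an ultrapower of $W$ by an extender in $W$, so $\widetilde A=\Pi(A)\cap\nu\in W$. The proofs in \cite{SZ} take the same facts as given, and we follow its Chapter~2 for these references.

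We also need two general properties of $K$. The first is weak covering \cite{MSS,MS1,JS}.

\begin{theorem}\label{T:weak}
If $\kappa\geq\omega_2$ is a cardinal of $K$, then $\cf((\kappa^+)^K)\geq|\kappa|$. Hence any family of fewer than $|\kappa|$ members of $\Pow(\kappa)\cap K$ is contained in the range of a sequence $\langle y_\xi\mid\xi<\kappa\rangle\in K$.
\end{theorem}

\begin{theorem}[Schindler {\cite[Lemma~3.5]{GSS}}]\label{T:stack}
Let $\kappa\geq\omega_2$ be a cardinal of $K$. If $R\unrhd K|\kappa$ is an iterable premouse that is sound above $\kappa$ and has $\rho_\omega(R)\leq\kappa$, then $R$ is an initial segment of $K$.
\end{theorem}

Recall also that under (H), a $1$-small premouse without Woodin cardinals is iterable as soon as all countable premice that embed elementarily into it are iterable \cite[\S2]{St}.

Call $X$ \emph{suitable} if it arises as in Theorem~\ref{T:hull} with $\cf(\delta)=\chi^+$, and \emph{small} if moreover $\tau=\chi^+$. Every subset of $\nu$ of size at most $\tau$ is contained in a suitable $X$ of size $\tau$. We note two properties.
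\begin{enumerate}
\item[(X1)] If $X$ is suitable, then $\pi$ is continuous at ordinals of cofinality $\omega$.
\item[(X2)] If $X$ is small, then every subset of $N$ of size at most $\chi$ is contained in a member of $N$ that has size at most $\chi$ in $N$.
\end{enumerate}
Indeed, a subset of $X$ of size at most $\chi$ is contained in some $Y_\iota\in X$. The closure of $Y_\iota\cap\mathrm{Ord}$ is a member of $X$ of size $\tau$, hence a subset of $X$, which gives (X1). If $\tau=\chi^+$, then $X$ contains an enumeration of $Y_\iota$ of length $\chi^+$ and all its initial segments, which gives (X2).

\subsection{The Critical Sequence}
Fix a suitable $X$. For $\gamma\leq\mu$ we compute $\gamma^+$, $\gamma^{++}$ and $o(\gamma)$ in $\Kb$, except that $\chi^+$ and $\tau^+$ keep their meaning. Let $E_\xi$ be the extenders of $\T$ and $\ell_\xi=\lh(E_\xi)$, with $\ell_\xi=\overline\Omega_0$ at the last model. The rules for normal trees and the initial segment condition give the following.
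\begin{enumerate}
\item[(T1)] The $\ell_\xi$ increase strictly, $\MT_\xi$ agrees with $\Kb$ below $\ell_\xi$, and each $\lh(E_\xi)$ is a successor cardinal of $\Kb$. Proper initial segments of $E_\xi$ belong to $\Kb$.
\item[(T2)] Suppose $E_\xi$ has critical point $\gamma$ and is applied to $\MT_\eta$ without a drop. Then $\eta\leq\xi$, $\gamma<\ell_\eta$, and $\MT_\eta$ has the same subsets of $\gamma$ as $\Kb$. If the normal ultrafilter derived from $E_\xi$ is not in $\Kb$, then $\gamma$ is the only generator of $E_\xi$ and $\ell_\xi=\gamma^{++}$.
\end{enumerate}

Let $\Cb=\{\crit(i^\T_{\eta,\theta})\mid\eta\in I\}$. For $\alpha\in\Cb$ let $\eta(\alpha)$ be the corresponding member of $I$, and put $\eta(\mu)=\theta$. For $\alpha<\kappa$ in $\Cb\cup\{\mu\}$, write $M_\alpha=\MT_{\eta(\alpha)}$, and let $j_{\alpha\kappa}\colon M_\alpha\to M_\kappa$ be the branch embedding. Then
\[
\crit(j_{\alpha\kappa})=\alpha,\qquad j_{\alpha\kappa}(\alpha)=\kappa,\qquad \ran(j_{\alpha\kappa})\cap\kappa=\alpha .
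\]
Since $\T$ takes direct limits, $\Cb$ is club in $\mu$, and at each limit point $\kappa\leq\mu$ of $\Cb$ the model $M_\kappa$ is the direct limit of the earlier $M_\alpha$. By increasing $\zeta$ we arrange that $\pi(\min\Cb)>\tau^+$.

\begin{lemma}\label{L:gap}
If $\alpha<\alpha'$ are consecutive members of $\Cb$, then the ordinals $j_{\alpha\alpha'}(f)(\alpha)$, for $f\colon\alpha\to\alpha$ in $\Kb$, are cofinal in $\alpha'$.
\end{lemma}

\begin{proof}
Let $\eta=\eta(\alpha)$. We show by induction on $\iota\in(\eta,\eta(\alpha')]_\T$ that the ordinals $i^\T_{\eta,\iota}(f)(\alpha)$ are cofinal in $\alpha_\iota=i^\T_{\eta,\iota}(\alpha)$.

The first step is a folklore fact. Let $E$ be the extender applied to $M_\alpha$, and let $\sigma=\sup_f i_E(f)(\alpha)$. Given $f$ and $g\colon[\alpha]^n\to\alpha$, the function $\xi\mapsto\sup\{g(a)+1\mid a\in[f(\xi)]^n\}$ maps $\alpha$ into $\alpha$. Hence $\sigma$ is closed under every such $i_E(g)$, and in particular it is a cardinal of the ultrapower. If $\sigma<i_E(\alpha)$, then $\sigma$ is a generator of $E$, so $E\upharpoonright\sigma\in\Kb$ by (T1). This extender sends $\alpha$ to $\sigma$, and its ultrapower agrees with $\Kb$ below $\sigma$. So $\alpha$ is superstrong in $\Kb$, contrary to (H).

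All later maps fix $\alpha$, so limit steps are immediate. If $\eta<_\T\iota<_\T\eta(\alpha')$, then $\iota\notin I$, so the extender applied to $\MT_\iota$ has critical point below $\alpha_\iota$. The ordinal $\alpha_\iota$ is regular in $\MT_\iota$. It is also below $\rho_k(\MT_\iota)$, where $k$ is the degree of the branch, because $\alpha<\rho_k(M_\alpha)$. Thus the ultrapower map is continuous at $\alpha_\iota$.
\end{proof}

\section{Analysis of a Small Substructure}\label{S:small}

In this section $X$ is small. We first show that $M_\mu$ and $\Kb$ have the same subsets of $\mu$. This lets us recognize points of $\Cb$ inside $N$, and so transfer measures from the iteration to $\Kb$.

\subsection{Subsets of $\mu$}

\begin{lemma}\label{L:agree}
$\Pow(\mu)\cap M_\mu=\Pow(\mu)\cap\Kb$.
\end{lemma}

\begin{proof}
Since $\mu$ is a limit cardinal of $\Kb$, (T1) gives $\ell_\theta\geq\mu^+$, and hence the inclusion from right to left.

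Let $A\in\Pow(\mu)\cap M_\mu$. Fix a cofinal $c\subseteq\nu$ of order type $\chi$ with $c\in X$, so $c\subseteq X$. The sets $\widetilde A\cap\gamma$ for $\gamma\in c$ belong to $X$. By (X2) they all lie in some $T\in X$ of size at most $\chi$. Put
\[
\mathcal B=\{B\in\Pow(\nu)\cap K\mid B\cap\gamma\in T\text{ for all }\gamma\in c\}.
\]
Then $\mathcal B\in X$, and $\widetilde A\in\mathcal B$ by Theorem~\ref{T:hull}(c).

Suppose $\mathcal B$ has $\chi^+$ distinct members. As $\chi^+<|\nu|$, Theorem~\ref{T:weak} puts them on a sequence $\langle y_\xi\mid\xi<\nu\rangle\in K$. As $\cf(\nu)=\chi$, some $\rho<\nu$ has $\chi^+$ of them in $\{y_\xi\mid\xi<\rho\}$. Since $\nu$ is regular in $K$, there is $\gamma\in c$ such that any two distinct members of this set differ below $\gamma$. Then $|T|\geq\chi^+$, a contradiction.

So $|\mathcal B|\leq\chi$, and therefore $\mathcal B\subseteq X$. Thus $\widetilde A\in X$ and $A=\pi^{-1}(\widetilde A)\in\Kb$.
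\end{proof}

\subsection{Measures along the Branch}
Let $\alpha\in\Cb\cup\{\mu\}$. We now know that $M_\alpha$ and $\Kb$ have the same subsets of $\alpha$, and that $\ell_{\eta(\alpha)}\geq\alpha^+$. Put $\eta^*(\alpha)=\eta(\alpha)$ if this inequality is strict, and $\eta^*(\alpha)=\eta(\alpha)+1$ otherwise. Let $L_\alpha$ list, in order of index, the total extenders on the sequence of $\MT_{\eta^*(\alpha)}$ whose only generator is $\alpha$. The top extender is allowed. We identify each with its ultrafilter on $\Pow(\alpha)\cap\Kb$, which is normal and weakly amenable over $\Kb$.

Since $\ell_{\eta^*(\alpha)}\geq\alpha^{++}$, the list $L_\alpha$ begins with the measures $U(\alpha,r)=U(\Kb,\alpha,r)$ for $r<o(\alpha)$. Its other members are not in $\Kb$. For $\alpha\in\Cb$ we extend the notation by
\[
U(\alpha,o(\alpha))=\{y\in\Pow(\alpha)\cap\Kb\mid\alpha\in j_{\alpha\mu}(y)\}.
\]
This is the normal ultrafilter derived from the extender applied to $M_\alpha$ on the branch.

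\begin{lemma}\label{L:position}
If $\alpha\in\Cb$ and $r\leq o(\alpha)$ is zero or a successor, then $U(\alpha,r)$ is the member of $L_\alpha$ in position $r$.
\end{lemma}

\begin{proof}
We may assume $r=o(\alpha)$. Put $D=U(\alpha,r)$. We claim that $D\notin\Kb$, which is clear if $r=0$. Let $r=s+1$. For $\gamma<\alpha$ let $u(\gamma)$ be the last normal measure on $\gamma$ in $\Kb$, or $\emptyset$ if there is no last one. The function $u$ is definable over $\Kb|\alpha$, so $j_{\alpha\mu}(u)(\alpha)=U(\alpha,s)$. Hence
\[
y\in U(\alpha,s)\iff\{\gamma<\alpha\mid y\cap\gamma\in u(\gamma)\}\in D .
\]
If $D$ were in $\Kb$, it would thus lie above $U(\alpha,s)$ in the Mitchell order, although $o(\alpha)=s+1$. This proves the claim.

By (T2), the extender $E_\xi$ applied to $M_\alpha$ is the measure $D$, and $\ell_\xi=\alpha^{++}$. So $\xi=\eta^*(\alpha)$, and the predecessors of $D$ in $L_\alpha$ are exactly the measures of $\Kb$.
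\end{proof}

For $Z\in L_\kappa$ and $\alpha\in\Cb\cap\kappa$, put $Z_\alpha=\{y\in\Pow(\alpha)\cap\Kb\mid j_{\alpha\kappa}(y)\in Z\}$.

\begin{lemma}\label{L:reflect}
Let $Z\in L_\mu$. For all large $\alpha\in\Cb$ we have $Z_\alpha\in L_\alpha$, and $Z_\alpha$ is first or last in $L_\alpha$ if $Z$ is so in $L_\mu$. If $Z'$ immediately follows $Z$, then $Z'_\alpha$ immediately follows $Z_\alpha$ for all large $\alpha\in\Cb$.
\end{lemma}

\begin{proof}
Suppose first that $M_\mu$ has no top extender with critical point below $\mu$. Then the same holds of each $M_\alpha$ and $\alpha$. Note that $\ell_{\eta(\alpha)}=\alpha^+$ is possible only if $E_{\eta(\alpha)}$ is such a top extender, since an active proper initial segment of height $\alpha^+$ would give $M_\alpha$ a subset of $\alpha$ outside $\Kb$. So $L_\alpha$ is read off from the sequence of $M_\alpha$, for every $\alpha\in\Cb\cup\{\mu\}$. (If $M_\alpha$ has type III, the list lies in its squash, whose height is a cardinal above $\alpha^+$.) The maps $j_{\alpha\mu}$ are $\Sigma_1$-elementary, so the assertions hold once the indices of $Z$ and $Z'$ are in their range. A top extender corresponds to a top extender and needs no index.

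Now suppose that the $M_\alpha$ have top extenders $F_\alpha$ with a common critical point $\gamma<\min\Cb$. Put $\widehat M_\alpha=\Ult(\Kb|\gamma^+,F_\alpha)$. If $\eta^*(\alpha)=\eta(\alpha)$, then $\widehat M_\alpha$ agrees with $\MT_{\eta^*(\alpha)}$ below $\lh(F_\alpha)$. Otherwise $E_{\eta(\alpha)}=F_\alpha$, and they agree below $i_{F_\alpha}(\gamma)$. In each of the two models this bound is a cardinal or the height, and it exceeds $\alpha^+$. So $L_\alpha$ is read off from the sequence of $\widehat M_\alpha$. By the Shift Lemma, $j_{\alpha\mu}$ induces an elementary map $\widehat M_\alpha\to\widehat M_\mu$ that agrees with it on subsets of $\alpha$. The ranges of these maps increase to $\widehat M_\mu$, and we conclude as before.
\end{proof}

\subsection{Separation and Maximality}
Let $\kappa\leq\mu$ be a limit point of $\Cb$, and let $Z\in L_\kappa$. A \emph{pair} will mean some $(\gamma,r)$ with $\gamma<\kappa$ and $r\leq o(\gamma)$, and acceptance is computed in $\Kb$. Call a pair \emph{correct} for $Z$ if $\gamma\in\Cb$ and $U(\gamma,r)=Z_\gamma$. Let $P(Z)$ be the set of first coordinates of correct pairs, and call $Z$ \emph{generated} if $P(Z)$ is cofinal in $\kappa$. For $\gamma\in\Cb\cap\kappa$ and $y\in\Pow(\gamma)\cap\Kb$, the definitions give
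\begin{equation}\label{E:accept}
(\gamma,r)\text{ accepts }j_{\gamma\kappa}(y)\iff y\in U(\gamma,r).
\end{equation}
Each $x\in\Pow(\kappa)\cap\Kb$ lies in $\ran(j_{\gamma\kappa})$ for all large $\gamma\in\Cb\cap\kappa$. For such $\gamma$,
\begin{equation}\label{E:correct}
\text{a correct pair $(\gamma,r)$ accepts $x$ if and only if $x\in Z$.}
\end{equation}

\begin{lemma}\label{L:sep}
Let $B$ be a set of at most $\chi$ pairs. There are $x\in Z$ and $\alpha_0<\kappa$ such that a pair $(\gamma,r)\in B$ with $\gamma\geq\alpha_0$ is correct if and only if it accepts $x$.
\end{lemma}

\begin{proof}
Let $p=(\gamma,r)\in B$ be incorrect, with $\gamma\geq\min\Cb$, and put $\alpha_p=\max(\Cb\cap(\gamma+1))$. We find a set $x_p\in Z\cap\ran(j_{\alpha_p\kappa})$ that $p$ does not accept. If $\alpha_p=\gamma$, take $y\in Z_\gamma\setminus U(\gamma,r)$. Then $x_p=j_{\gamma\kappa}(y)$ works by \eqref{E:accept}. If $\alpha_p<\gamma$, Lemma~\ref{L:gap} gives $f$ with $j_{\alpha_p\kappa}(f)(\alpha_p)\geq\gamma$. Let $x_p$ be the club of closure points of $j_{\alpha_p\kappa}(f)$. It belongs to $Z$ by normality, and it misses $(\alpha_p,\gamma]$.

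All the $x_p$ belong to $\Kb$, by Lemma~\ref{L:agree} if $\kappa=\mu$ and by (T2) otherwise. By (X2), Theorem~\ref{T:weak} at $\pi(\kappa)$ and elementarity, they all occur on a sequence $\vec y=\langle y_\xi\mid\xi<\kappa\rangle\in\Kb$. By weak amenability we may assume that every $y_\xi$ is in $Z$. Let $x\in Z$ be the diagonal intersection of $\vec y$, and choose $\alpha_0\in\Cb\cap\kappa$ with $\vec y\in\ran(j_{\alpha_0\kappa})$.

Let $p=(\gamma,r)\in B$ with $\gamma\geq\alpha_0$. If $p$ is correct, it accepts $x$ by \eqref{E:correct}. If not, then $\vec y$ and $x_p$ both lie in $\ran(j_{\alpha_p\kappa})$. So does the least $\xi$ with $y_\xi=x_p$, whence $\xi<\alpha_p\leq\gamma$. Since $x\setminus(\xi+1)\subseteq x_p$, the pair $p$ does not accept $x$.
\end{proof}

\begin{lemma}\label{L:absorb}
If $\cf(\kappa)\leq\chi$ and $Z\in L_\kappa$ is generated, then $Z\in\Kb$ and $\pi(Z)$ has a generating sequence.
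\end{lemma}

\begin{proof}
Choose at most $\chi$ correct pairs whose first coordinates are cofinal in $\kappa$. By (X2) they lie in a set $B\in N$ of at most $\chi$ pairs. Take $x$ and $\alpha_0$ from Lemma~\ref{L:sep}. The set $G$ of correct pairs $(\gamma,r)\in B$ with $\gamma\geq\alpha_0$ is definable from $B$, $x$, $\alpha_0$ and $\Kb$, so $G\in N$. By \eqref{E:correct}, $Z$ consists of the sets that are accepted by all $(\gamma,r)\in G$ with $\gamma$ large. Hence $Z\in N$.

Let $R$ be the initial segment of $\MT_{\eta^*(\kappa)}$ with top extender $Z$. It is obtained by cutting $\Ult(\Kb|\kappa^+,Z)$ at its own $\kappa^{++}$ and adding the extender of $Z$, so $R\in N$. It is iterable and $1$-small, and has no Woodin cardinals. It extends $\Kb|\kappa^+$ and is the $\Sigma_1$ hull of $\kappa^+$ in itself, so it projects to $\kappa^+$ or below and is sound above $\kappa^+$.

The premouse $\pi(R)$ has the corresponding first-order properties. If it were not iterable, then $X$ would contain an elementary embedding $e$ of a countable noniterable premouse into $\pi(R)$. But $\pi^{-1}(e)$ would embed the same premouse into $R$, which is impossible. So $\pi(R)$ is an initial segment of $K$, by Theorem~\ref{T:stack} at $\pi(\kappa^+)$. Thus $Z\in\Kb$.

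Finally, keep in $G$ only the least pair with each first coordinate. In $N$ this gives a generating sequence for $Z$, and $\pi$ sends it to one for $\pi(Z)$.
\end{proof}

The lemma applies to $\kappa=\mu$, since $\cf(\mu)=\chi$.

\begin{lemma}\label{L:max}
Suppose $Z\in L_\mu$ is generated, and the next member of $L_\mu$, if there is one, is not. Then $\chi=\omega$, and a tail of $\pi[P(Z)]$ is a maximal Prikry sequence for $\pi(Z)$.
\end{lemma}

\begin{proof}
We have $Z\in\Kb$ by Lemma~\ref{L:absorb}. Suppose that $Z_\alpha\in\Kb$ for cofinally many $\alpha\in\Cb$. For large such $\alpha$ we have $Z_\alpha=U(\alpha,r)$ with $r<o(\alpha)$, and $U(\alpha,r+1)$ is the next member of $L_\alpha$ by Lemma~\ref{L:position}. By Lemma~\ref{L:reflect}, $Z$ has an immediate successor $Z'$, and these pairs $(\alpha,r+1)$ are eventually correct for $Z'$. This contradicts the hypothesis.

So there is $\alpha_1<\mu$ with $Z_\alpha\in L_\alpha\setminus\Kb$ for all $\alpha\in\Cb\setminus\alpha_1$. Put $P=P(Z)\setminus\alpha_1$. Then the correct pairs with first coordinate at least $\alpha_1$ are exactly the $(\gamma,o(\gamma))$ with $\gamma\in P$.

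Let $\kappa$ be the supremum of the first $\omega$ members of $P$. If $\kappa<\mu$, then $\kappa\in\Cb$, and $Z_\kappa\in L_\kappa$ is generated because $(Z_\kappa)_\gamma=Z_\gamma$ for $\gamma\in\Cb\cap\kappa$. Lemma~\ref{L:absorb} then gives $Z_\kappa\in\Kb$, a contradiction. So $P$ has order type $\omega$ and $\chi=\omega$. By \eqref{E:correct}, $P$ is a Prikry sequence for $Z$ over $\Kb$.

Let $b\subseteq\mu$ be countable. Lemma~\ref{L:sep}, applied to the pairs $(\gamma,o(\gamma))$ with $\gamma\in b$, gives $x\in Z$ such that $b\cap x$ and $b\cap P$ agree on a tail of $\mu$. Taking $b\in N$ with $P\subseteq b$, as (X2) allows, we see that $P\in N$. Taking for $b$ any Prikry sequence for $Z$, we have $b\subseteq^*x$ and hence $b\subseteq^*P$. So $N$ satisfies that $P$ is a maximal Prikry sequence for $Z$. By elementarity, $\pi(P)=\pi[P]$ is one for $\pi(Z)$.
\end{proof}

\section{Unique Normal Measure}\label{S:unique}

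Assume $o^K(\nu)=1$, so that $\chi=\omega$. We prove Theorem~\ref{T:main} in the following form.

\begin{theorem}\label{T:unique}
For every small $X$, a tail of $\pi[\Cb]$ is a maximal Prikry sequence for $U(K,\nu,0)$.
\end{theorem}

\begin{proof}
The measure $Z=U(\Kb,\mu,0)$ is first in $L_\mu$. By Lemmas~\ref{L:position} and~\ref{L:reflect}, $(\alpha,0)$ is correct for $Z$ for all large $\alpha\in\Cb$. So $P(Z)$ and $\Cb$ have a common tail. No other member of $L_\mu$ belongs to $\Kb$, so none is generated, by Lemma~\ref{L:absorb}. Now apply Lemma~\ref{L:max}.
\end{proof}

For Theorem~\ref{T:cover} we cover $A$ with the help of some countable set, and then cover that set with the help of $C$. Both steps use the next lemma, in which $X$ need not be small.

\begin{lemma}\label{L:hull}
Suppose $\nu$ is not a limit of measurable cardinals of $K$, and let $X$ be suitable. There are a tail $c$ of $\pi[\Cb]$ of order type $\omega$, an ordinal $\rho<\nu$ and a function $h\in K$ with $X\cap\nu\subseteq h[(\rho\cup c)^{<\omega}]$.
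\end{lemma}

\begin{proof}
Increase $\zeta$ so that $\zeta\in I$ and $\Kb$ has no measurable cardinal in $[\alpha,\mu)$, where $\alpha=\min\Cb$. If $\Cb$ had a limit point $\kappa<\mu$ of cofinality $\omega$, then $\pi(\kappa)>\omega_2$ would be regular and not measurable in $K$. It would have cofinality $\omega$ by (X1), contrary to Theorem~\ref{T:MS}. So $c=\pi[\Cb]$ has order type $\omega$.

Let $\eta\in[\zeta,\theta)_\T$, let $E_\xi$ be the extender applied to $\MT_\eta$ on the branch, and let $\gamma$ be its critical point. Since $\gamma$ is not measurable in $\Kb$, (T2) shows that $E_\xi$ is a normal measure and $\ell_\xi=\gamma^{++}$. Let $\mu'$ be the preimage of $\mu$ in $\MT_\eta$. It is a limit cardinal there, and $\gamma\leq\mu'$. Suppose $\gamma<\mu'$. Then $\gamma^+$ is a cardinal of $\MT_\eta$ and indexes no extender, so $\ell_\eta\geq\gamma^{++}$ and $\xi=\eta$. Thus $\gamma$ is measurable in $\MT_\eta|\mu'$, and $i^\T_{\eta,\theta}(\gamma)\in[\alpha,\mu)$ is measurable in $\Kb$. This contradiction shows that $\eta\in I$.

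The branch from $M_\alpha$ to $M_\mu$ therefore consists of $\omega$ ultrapowers by normal measures, whose critical points enumerate $\Cb$. So every ordinal below $\mu$ equals $j_{\alpha\mu}(f)(s)$ for some $s\in\Cb^{<\omega}$ and some $f\colon\alpha^{<\omega}\to\alpha$ in $\Kb$.

For $\xi<\alpha^+$ choose $g_\xi\colon\alpha^{<\omega}\to\alpha$ in $\Kb$ so that each such $f$ in $\Kb|\xi$ has the form $s\mapsto g_\xi(\langle\iota\rangle^\frown s)$ for some $\iota<\alpha$. Code $j_{\alpha\mu}(g_\xi)$ as a subset of $\mu$ by G\"odel pairing. Theorem~\ref{T:hull}(c) then gives a function $h_\xi\in K$ with
\[
h_\xi(\pi(s))=\pi(j_{\alpha\mu}(g_\xi)(s))\qquad(s\in\mu^{<\omega}).
\]
Each member of $X\cap\nu$ thus lies in $h_\xi[(\pi(\alpha)\cup c)^{<\omega}]$ for all large $\xi<\alpha^+$.

There are at most $|X|<|\nu|$ functions $h_\xi$, so by Theorem~\ref{T:weak} they occur on a sequence of functions $\langle k_\iota\mid\iota<\nu\rangle\in K$. By (X1) and Theorem~\ref{T:weak} at $\pi(\alpha)$, the ordinal $\alpha^+$ has uncountable cofinality, whereas $\cf(\nu)=\omega$. So there is $\rho\in(\pi(\alpha),\nu)$ such that $h_\xi\in\{k_\iota\mid\iota<\rho\}$ for cofinally many $\xi<\alpha^+$. Put $h(\langle\iota\rangle^\frown s)=k_\iota(s)$.
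\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cover}]
Apply Lemma~\ref{L:hull} to a suitable $X\supseteq A$ to obtain $c,\rho,h$. Apply it again to a small $X'\supseteq c$ to obtain $c',\rho',h'$. By Theorem~\ref{T:unique}, $c'$ is a maximal Prikry sequence, so it differs finitely from $C$ and belongs to $K[C]$. In $K[C]$ put
\[
B'=h'[(\rho'\cup c')^{<\omega}],\qquad B=h[(\rho\cup B')^{<\omega}].
\]
Then $c\subseteq B'$, so $A\subseteq B$. Moreover $|B|^{K[C]}\leq\max(\rho,\rho',\omega)<\nu$.
\end{proof}

\section{Generating Sequences}\label{S:higher}

For higher Mitchell order it remains only to match generating sequences with generated measures.

\begin{proof}[Proof of Theorem~\ref{T:higher}]
Let $X$ be small. The measure $U=U(K,\nu,\lambda)$ is definable from $\nu$ and $K|\Omega_0$, so it equals $\pi(Z)$ for some $Z\in L_\mu\cap\Kb$. Since $\lambda<\beta$, it has a generating sequence. A cofinal subset of a generating sequence is again one, because no pair accepts both a set and its complement. By elementarity, $N$ therefore contains a generating sequence $d$ for $Z$ of order type $\chi$, with a witness $g$.

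Apply Lemma~\ref{L:sep} to the pairs $(\gamma,g(\gamma))$ with $\gamma\in d$. The resulting set $x\in Z$ is accepted by these pairs for all large $\gamma$, so they are eventually correct. Hence $Z$ is generated.

If the next member $Z'$ of $L_\mu$ existed and were generated, then Lemma~\ref{L:absorb} would show that $Z'\in\Kb$ and that $\pi(Z')=U(K,\nu,\lambda+1)$ has a generating sequence. This contradicts $\beta=\lambda+1$. Lemma~\ref{L:max} now gives the theorem.
\end{proof}

\end{document}
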